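\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2em,label=\textup{(\roman*)}}

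\title[Optimal global linearization of circle diffeomorphisms]
{On the optimal size and regularity of the conjugacy for circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E10; Secondary 37C15, 46E35}
\keywords{Circle diffeomorphisms, global linearization, Liouville cocycle, Besov spaces}

\begin{document}

\begin{abstract}
Let $F$ be a circle diffeomorphism whose rotation number is of constant type, with Markov bound $c$, and let $\W(F)$ be the $L^1$ norm of its Liouville cocycle. We prove that if $\W(F)$ is finite, then the conjugacy $h$ to the rotation is $C^1$ and $\osc\ln h'\le C\W(F)/c$, with an absolute constant and no smallness assumption. We then determine, for every irrational rotation number and every $s>1$, exactly when $F\in B^r_{p,q}$ forces $h\in B^s_{\tilde p,\tilde q}$. The answer does not depend on $p$ or $\tilde p$, so integrable derivatives of $F$ give bounded derivatives of $h$. In particular, for constant type and finitely many power singularities, there is no loss of derivatives.
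\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $\T=\R/\Z$ and $\|x\|=\dist(x,\Z)$. We write $\mathcal D^0(\T)$ for the group of increasing homeomorphisms of $\R$ commuting with $x\mapsto x+1$, and $\mathcal D^1(\T)$ for its subgroup of $C^1$ diffeomorphisms. Given an irrational number $\alpha$, let $R_\alpha(x)=x+\alpha$, and let $\F_\alpha$ be the set of $F\in\mathcal D^1(\T)$ with rotation number $\alpha$. The \emph{conjugacy} of $F\in\F_\alpha$, when it exists, is the unique $h\in\mathcal D^0(\T)$ with
\[
F\circ h=h\circ R_\alpha,\qquad h(0)=0 .
\]
The convergents of $\alpha$ are denoted by $p_n/q_n$, and $\delta_n=|q_n\alpha-p_n|$.

\begin{definition}
The number $\alpha$ has \emph{exponent} $\tau\ge1$ if, for some $c>0$,
\[
\|k\alpha\|\ge c|k|^{-\tau}\qquad(k\in\Z\setminus\{0\}).
\]
When $\tau=1$, we say that $\alpha$ is of \emph{constant type} with \emph{Markov bound} $c$.
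\end{definition}

\subsection{Background and motivation}

Denjoy \cite{Den32} proved that $h$ exists when $\ln F'$ has bounded variation. Its smoothness was established near rotations by Arnold \cite{Arn61} and Moser \cite{Mos66}, and globally by Herman \cite{Her79} and Yoccoz \cite{Yoc84}; see also \cite{SK89}. The sharpest general statement is due to Katznelson and Ornstein \cite{KO89D}: if $\alpha$ has exponent $\tau<r-1$ and $F\in C^r$, then $h\in C^{r-\tau-\varepsilon}$ for all $\varepsilon>0$. Khanin and Teplinsky \cite{KT09} and Teplinsky \cite{Tep07} removed the $\varepsilon$ in ranges where $\tau<2$ and $1<r-\tau<2$, and it is left open in \cite{Tep07} whether this can be done further. For local results in Besov spaces or at critical regularity, see \cite{Her86,Pau26}.

The borderline for constant type is $r=2$. If $F''\in L^p$ with $p>1$, then $h$ is absolutely continuous \cite{KO89}, but Herman showed that $F\in C^2$ does not imply $h\in C^1$; see \cite[\S1.1]{LW26}. Sufficient conditions of Zygmund and Dini type appear in \cite{ADK17,TXL}. Recently Li and Wang \cite{LW26} proved that $h\in C^1$ when $F\in C^2\cap B^2_{2,1}$, and that the summability exponent $1$ cannot be increased. They also point out that an effective a priori bound for $h'$ is what is needed to make their construction quantitative.

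\smallskip
\noindent\textbf{Question.} {\it How large can the conjugacy be in terms of $F$, and exactly what regularity of $F$ is needed for a prescribed regularity of $h$?}
\smallskip

We answer the first part for constant type by a linear inequality, and the second for all rotation numbers by a necessary and sufficient condition. Both answers measure $F$ in $L^1$.

\subsection{Function spaces and the Liouville cocycle}

Fix an even function $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Let $\mathsf S_j$ be the Fourier multiplier $\chi(2^{-j}k)$ on $\T$, and put $\mathsf P_0=\mathsf S_0$ and $\mathsf P_j=\mathsf S_j-\mathsf S_{j-1}$. For $p,q\in[1,\infty]$, the Besov norm is
\[
\|u\|_{B^r_{p,q}}=\big\|(2^{jr}\|\mathsf P_ju\|_p)_{j\ge0}\big\|_{\ell^q}.
\]
A lift $F$ is said to belong to $B^r_{p,q}$ if $F-\id$ does. These spaces decrease as $p$ increases. The H\"older--Zygmund space is $C^r_*=B^r_{\infty,\infty}$; it equals $C^r$ for noninteger $r>0$. We write $\osc u=\sup u-\inf u$.

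\begin{definition}
For $F\in\mathcal D^1(\T)$, set
\[
\mathcal L_F(x,y)=\frac{F'(x)F'(y)}{(F(x)-F(y))^2}-\frac1{(x-y)^2},\qquad
\W(F)=\int_0^1\!\!\int_x^\infty|\mathcal L_F(x,y)|\,dy\,dx .
\]
\end{definition}

The kernel $\mathcal L_F$ is the \emph{Liouville cocycle}; see \cite{Nav11,EN26}. It measures how $F$ distorts the Liouville current $dx\,dy/(x-y)^2$ of \cite{Bon88}. By Proposition~\ref{prop:W}, $\W(F)$ is finite whenever $F\in B^2_{1,1}$.

\subsection{Main results}

\begin{theorem}[Linear a priori bound]\label{thm:linear}
There is an absolute constant $C$ with the following property. Let $\alpha$ be of constant type with Markov bound $c$, and let $F\in\F_\alpha$ satisfy $\W(F)<\infty$. Then $F$ has a conjugacy $h\in\mathcal D^1(\T)$, and
\[
\sup_{k\in\Z}\|\ln DF^k\|_\infty\le\osc\ln h'\le\frac Cc\,\W(F).
\]
\end{theorem}

\begin{corollary}[The critical line]\label{cor:critical}
Let $\alpha$ be irrational and $p,q\in[1,\infty]$. Every $F\in\F_\alpha\cap B^2_{p,q}$ is $C^1$ conjugate to $R_\alpha$ if and only if $q=1$ and $\alpha$ is of constant type.
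\end{corollary}

\begin{theorem}[Optimal regularity]\label{thm:regularity}
Let $\alpha$ be irrational, let $r,s>1$ and $p,q,\tilde p,\tilde q\in[1,\infty]$, and define $\kappa$ by $1/\kappa=\max\{0,1/\tilde q-1/q\}$. The following are equivalent.
\begin{enumerate}
\item Every $F\in\F_\alpha\cap B^r_{p,q}$ has a conjugacy $h\in\mathcal D^1(\T)\cap B^s_{\tilde p,\tilde q}$.
\item $(q_{n+1}\,q_n^{\,s-r})_{n\ge1}\in\ell^\kappa$.
\end{enumerate}
In particular, if $\alpha$ has exponent $\tau<r-1$ and $F\in\F_\alpha\cap B^r_{1,q}$, then $h\in B^{r-\tau}_{\infty,q}$.
\end{theorem}

\begin{corollary}[Loss of derivatives and the singular set]\label{cor:singular}
Let $0\le\vartheta<1$, and let $\Sigma\subset\T$ be a nonempty closed set whose $t$-neighborhood has measure $O(t^{1-\vartheta})$. Let $F\in\F_\alpha\cap C^r_*$ be smooth outside $\Sigma$, with $|D^mF|=O(\dist(\cdot,\Sigma)^{r-m})$ for some integer $m>r+1$. If $\alpha$ has exponent $\tau<r-\vartheta$, then
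\[
h\in C_*^{\,r-\vartheta-(\tau-1)}.
\]
In particular, if $\Sigma$ is finite and $\alpha$ is of constant type, then $h\in C^r_*$, for every $r>1$.
\end{corollary}

\begin{remark}[Sharpness of the linear bound]
Take $h(x)=x+\varepsilon\sin2\pi kx$ and $F=hR_\alpha h^{-1}$. As $\varepsilon\to0$, we have $\osc\ln h'\sim4\pi k\varepsilon$, while Proposition~\ref{prop:W} gives $\W(F)\le C\varepsilon k^2\|k\alpha\|+O(\varepsilon^2)$. So for each $\alpha$ the best constant in Theorem~\ref{thm:linear} is comparable to $1/\inf_{k\ge1}k\|k\alpha\|$.
\end{remark}

\begin{remark}[Comparison with earlier results]
Corollary~\ref{cor:critical} contains the rigidity theorem of \cite{LW26}, and it applies to maps with $F''\notin L^p$ for all $p>1$. Maps in $B^r_{1,\infty}$ are in general only of class $C^{r-1}_*$. Theorem~\ref{thm:regularity} thus gives the conclusion of \cite{KO89D}, without the $\varepsilon$, for maps with one classical derivative less. It also covers the Sobolev spaces $W^{r,p}$ with $r$ an integer and $1<p<\infty$, which lie between $B^r_{\infty,2}$ and $B^r_{1,2}$. We do not treat the borderline $s=1$ when $r>2$.
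\end{remark}

\subsection{Outline of the proofs and organization of the paper}

Section~\ref{sec:linear} shows that the cohomological equation maps $L^1$ to $L^\infty$ at the cost of a single small divisor. This is in the spirit of R\"ussmann's estimates \cite{Rus75}; an $L^2$ version for constant type is in \cite{LW26}.

Section~\ref{sec:current} proves Theorem~\ref{thm:linear}. The pullback of the Liouville current by $h$ solves a \emph{linear} cohomological equation over $R_\alpha$. The right side is a measure of total variation $\W(F)$, however irregular $h$ may be. The solution controls averaged cross-ratios, from which we recover the ratios of adjacent intervals. The use of extremal intervals here goes back to work on critical circle maps \cite{Swi88}.

Sections~\ref{sec:distortion} and~\ref{sec:newton} prove the sufficiency in Theorem~\ref{thm:regularity}. Section~\ref{sec:distortion} follows the plan of Yoccoz \cite{Yoc84}, as described in \cite{EFK18}, and yields $h\in C^{1+\eta}$. His pointwise bounds on higher derivatives are not available. We replace them by cross-ratio estimates, as in \cite{KT09,MS93}, and by polynomial approximation of the return maps. Section~\ref{sec:newton} runs Moser's analytic approximation scheme \cite{Mos66} in an $L^1$ norm, starting at a scale free of resonances.

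Section~\ref{sec:examples} constructs counterexamples by successive conjugations \cite{AK70,Her79} and completes the proofs. Two appendices collect facts about function spaces and Denjoy's theory.

\section{An \texorpdfstring{$L^1$}{L1} estimate for the cohomological equation}\label{sec:linear}

Write $\Delta u=u\circ R_\alpha-u$, and let $\Delta^{-1}$ be its inverse on functions of mean zero. Set
\[
\Psi(N)=\max_{1\le k\le N}\|k\alpha\|^{-1}.
\]

\begin{lemma}\label{lem:L1}
If $w$ is a trigonometric polynomial of degree at most $N$ and mean zero, then $\|\Delta^{-1}w\|_\infty\le C\Psi(N)\|w\|_1$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $q_n\le N<q_{n+1}$ and $T=\Psi(N)$, so that $q_{n+1}<T<2q_{n+1}$. Define a smooth periodic function by
\[
m(\theta)=\frac{1-\chi(2T\theta)}{e^{2\pi i\theta}-1}\qquad(|\theta|\le1/2).
\]
It equals $(e^{2\pi i\theta}-1)^{-1}$ at $\theta=k\alpha$ for $0<|k|\le N$. Hence $\Delta^{-1}w=\sum_l\widehat m(l)\,w(\cdot+l\alpha)$.

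Since $\|m''\|_1\le CT^2$, we have $|\widehat m(l)|\le C(T/l)^2$. The difference $\widehat m(l)-\widehat m(l-1)$ is a Fourier coefficient of $\chi(2T\theta)-1$, so it is $O(1/T)$ for $l\ne0$ and $O(1)$ for $l=0$. Therefore $|\widehat m(l)|\le C(1+|l|/T)^{-2}$ for all $l$. By the Denjoy--Koksma and Bernstein inequalities, the sum of $|w(x+l\alpha)|$ over $q_{n+1}$ consecutive values of $l$ is at most $q_{n+1}\|w\|_1+\|w'\|_1\le CT\|w\|_1$. Summing over these blocks proves the lemma.
\end{proof}

\subsection{Birkhoff sums}
Suppose that $\alpha$ has Markov bound $c$, so that $\Psi(N)\le N/c$. Let $w\in C^2(\T)$ and $w_0=w-\int w$. Then $\|\mathsf P_jw_0\|_1\le C\min\{\|w\|_1,4^{-j}\|w''\|_1\}$. Applying Lemma~\ref{lem:L1} to each block and summing, we obtain
\begin{equation}\label{eq:birkhoff}
\sup_{k\ge1}\Big\|\sum_{i<k}w_0(\cdot+i\alpha)\Big\|_\infty\le2\|\Delta^{-1}w_0\|_\infty\le\frac Cc\,\|w\|_1^{1/2}\|w''\|_1^{1/2}.
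\end{equation}

\subsection{Analytic functions}
For a periodic function $w$ holomorphic in $|\im z|<\varrho$, set
\[
\|w\|_{\infty,\varrho}=\sup_{|\im z|<\varrho}|w(z)|,\qquad
\|w\|_{1,\varrho}=\int_0^1\sup_{|z-x|<\varrho}|w(z)|\,dx .
\]
Both norms satisfy Cauchy's estimate: differentiation costs a factor $\zeta^{-1}$ when $\varrho$ is reduced by $\zeta$. For a trigonometric polynomial of degree at most $N$, Taylor's series and Bernstein's inequality give
\begin{equation}\label{eq:bernstein}
\|w\|_{1,\varrho}\le e^{2\pi N\varrho}\|w\|_1 .
\end{equation}
Suppose that $\alpha$ has exponent $\tau$. Fix an integer $A>\tau$ and put
\[
\Omega(\zeta)=\sum_{j\ge0}\Psi(2^{j+1})(1+2^j\zeta)^{-A},\qquad\text{so that}\qquad\Omega(\zeta/2)\le2^A\Omega(\zeta).
\]
For $|y|<\varrho-\zeta$, Cauchy's estimate gives $\|\mathsf P_jw(\cdot+iy)\|_1\le C_A(1+2^j\zeta)^{-A}\|w\|_{1,\varrho}$. So if $w$ has mean zero, Lemma~\ref{lem:L1} yields
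\begin{equation}\label{eq:analytic}
\|\Delta^{-1}w\|_{\infty,\varrho-\zeta}\le C_A\,\Omega(\zeta)\|w\|_{1,\varrho}.
\end{equation}

\section{The Liouville current and the linear bound}\label{sec:current}

In this section $F$ is as in Theorem~\ref{thm:linear}, and all constants are absolute.

\subsection{A linear equation for the current}
For $G\in\mathcal D^1(\T)$, put
\begin{equation}\label{eq:Q}
\Q_G(x,y)=\ln\frac{G(y)-G(x)}{y-x},\qquad\Q_G(x,x)=\ln G'(x).
\end{equation}
Then $\partial_x\partial_y\Q_F=\mathcal L_F$ off the diagonal, and $\Q_F\to0$ as $|x-y|\to\infty$. For $x<x'$, the differences $\Q_F(x',x')-\Q_F(x,x')$ and $\Q_F(x,x')-\Q_F(x,x)$ are therefore, up to sign, the integrals of $\mathcal L_F$ over $[x,x']\times[x',\infty)$ and $(-\infty,x]\times[x,x']$. Summing along a partition gives $\Var\ln F'\le2\W(F)$. Thus $h$ exists by Denjoy's theorem.

Let $\Lambda$ and $\sigma$ be the pullbacks of $dx\,dy/(x-y)^2$ and $\mathcal L_F\,dx\,dy$ under the homeomorphism $(a,d)\mapsto(h(a),h(a+d))$ from $\R\times(0,\infty)$ onto $\{x<y\}$. Both are $1$-periodic in $a$, and we also view them as measures on $\T\times(0,\infty)$. There $\Lambda\ge0$, and $\sigma$ has total variation $\W(F)$. Write $E+t$ for the translate of a set $E$ in the variable $a$. The conjugacy relation gives
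\begin{equation}\label{eq:current}
\Lambda(E+\alpha)-\Lambda(E)=\sigma(E).
\end{equation}
In particular, the projection of $\sigma$ to the $d$-axis vanishes.

For intervals $I<J$, let $I\boxtimes J=\{(a,d):a\in I,\ a+d\in J\}$. If the $h$-images of $I$, of the gap between $I$ and $J$, and of $J$ have lengths $L,l,L'$, then
\begin{equation}\label{eq:box}
\Lambda(I\boxtimes J)=\ln\frac{(L+l)(L'+l)}{l(L+l+L')}=-\ln\Big(1-\frac L{L+l}\cdot\frac{L'}{L'+l}\Big).
\end{equation}
Set
\[
d_n=2^{-n},\qquad Z_n=[d_n/2,5d_n],\qquad\sigma_n=c^{-1}|\sigma|(\T\times Z_n).
\]
Then $\sum_n\sigma_n\le4\W(F)/c$. Fix a smooth probability density $\varphi$ supported in $[0,1]$. At scale $n$, we write $\langle g\rangle_\varepsilon(t)=\int g(t+\varepsilon d_nu)\varphi(u)\,du$ and $\Lambda_E(t)=\Lambda(E+t)$.

\begin{lemma}\label{lem:average}
Let $E\subset[-4d_n,4d_n]\times Z_n$ be a Borel set and $0<\varepsilon\le1$. Then $\osc\langle\Lambda_E\rangle_\varepsilon\le C\sigma_n/\varepsilon$.
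\end{lemma}

\begin{proof}
Let $w(\cdot,d)$ be the periodization of $a\mapsto\int\mathbf 1_E(a-\varepsilon d_nu,d)\varphi(u)\,du$. Then $\|w(\cdot,d)\|_1\le8d_n$ and $\|\partial_a^2w(\cdot,d)\|_1\le C\varepsilon^{-2}d_n^{-1}$. By \eqref{eq:current},
\[
\langle\Lambda_E\rangle_\varepsilon(t+k\alpha)-\langle\Lambda_E\rangle_\varepsilon(t)=\int_{\T\times Z_n}\sum_{i<k}w(a-t-i\alpha,d)\,d\sigma(a,d).
\]
Since $\sigma$ annihilates functions of $d$, we may subtract from $w(\cdot,d)$ its mean. By \eqref{eq:birkhoff}, the integral is then at most $C\sigma_n/\varepsilon$ in absolute value. The function $\langle\Lambda_E\rangle_\varepsilon$ is continuous and the orbit of $t$ is dense, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $t$, we have $\Lambda([t,t+2d_n]\times Z_n)\le C(1+\sigma_n)$.
\end{lemma}

\begin{proof}
Let $b$ be such that $Z=[7b/4,9b/4]\subset Z_n$, and let $t_*$ maximize $h(t+b)-h(t)$. By \eqref{eq:box}, the set $[t_*-b,t_*]\boxtimes[t_*+b,t_*+2b]$ has mass at most $\ln\frac43$. It contains $[t_*-3b/4,t_*-b/4]\times Z$.

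Take $E=[0,b/4]\times Z$ and $\varepsilon d_n=b/8$. Then $\langle\Lambda_E\rangle_\varepsilon(t_*-3b/4)\le1$, so Lemma~\ref{lem:average} gives, for every $t$,
\[
\Lambda([t+b/8,t+b/4]\times Z)\le\langle\Lambda_E\rangle_\varepsilon(t)\le1+C\sigma_n .
\]
A bounded number of such rectangles cover $[t,t+2d_n]\times Z_n$.
\end{proof}

\subsection{Ratios of adjacent intervals}
For $n\ge0$, define
\[
l_n(t)=h(t+d_n)-h(t),\qquad v_n(t)=\frac{l_n(t+d_n)-l_n(t)}{l_n(t+d_n)+l_n(t)},\qquad V_n=\|v_n\|_\infty<1 .
\]
Then $l_0=1$ and $V_0=0$. For $n\ge1$,
\begin{equation}\label{eq:split}
l_n(t)=\tfrac12(1-v_n(t))\,l_{n-1}(t),\qquad l_n(t+d_n)=\tfrac12(1+v_n(t))\,l_{n-1}(t).
\end{equation}
Let $B=[0,d_n]\boxtimes[2d_n,3d_n]$. By \eqref{eq:box},
\begin{equation}\label{eq:LB}
\Lambda_B(t)=-\ln\Big(1-\tfrac14\big(1-v_n(t)\big)\big(1+v_n(t+d_n)\big)\Big).
\end{equation}

\begin{lemma}\label{lem:rough}
For $n\ge1$, we have $\osc\ln l_n\le\osc\ln l_{n-1}+C(1+\sigma_n)$ and $V_n\le C\sigma_n^{1/4}$.
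\end{lemma}

\begin{proof}
The mass in \eqref{eq:box} is at least $\ln\big(\min\{L,L'\}/2l\big)$. Applying Lemma~\ref{lem:upper} to the set $[t-2d_n,t]\boxtimes[t+d_n,t+3d_n]$, we get $l_n(t)\ge e^{-C(1+\sigma_n)}\min l_{n-1}$. Since $l_n\le l_{n-1}$, the first assertion follows.

For the second we may assume $\sigma_n\le1$. Let $0<\varepsilon<1/4$. Define $B^+$ and $B^-$ by enlarging and shrinking, respectively, the two intervals of $B$ by $\varepsilon d_n$ at each end. Then
\[
\langle\Lambda_{B^-}\rangle_\varepsilon\le\Lambda_B\le\langle\Lambda_{B^+}\rangle_\varepsilon .
\]
For fixed $d$, the section of $B^+\setminus B^-$ has length at most $8\varepsilon d_n$. So the means of the two outer functions differ by at most $8\varepsilon d_n\Lambda(\T\times Z_n)$, which is at most $C\varepsilon$ by Lemma~\ref{lem:upper}. Lemma~\ref{lem:average} now gives $\osc\Lambda_B\le C(\varepsilon+\sigma_n/\varepsilon)$, and hence $\osc\Lambda_B\le C\sigma_n^{1/2}$.

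If $t+d_n$ minimizes $l_n$, then $\Lambda_B(t)\ge\ln\frac43$. By \eqref{eq:LB}, it follows that
\[
(1-v_n(t))(1+v_n(t+d_n))\ge1-C\sigma_n^{1/2}\qquad\text{for all }t .
\]
Choose $t$ with $v_n(t)=V_n$ or $v_n(t+d_n)=-V_n$. The left side is then at most $1-V_n^2$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have $\sum_{n\ge1}V_n\le C\sum_{n\ge1}\sigma_n$.
\end{lemma}

\begin{proof}
We shall choose a large integer $N$ and a small $\eta\le1/2$. Put $\varepsilon=2^{-N}$ and $\theta=\sqrt{3/4}$. Call $n\ge1$ \emph{regular} if $V_n,\dots,V_{n+N}\le\eta$. By Lemma~\ref{lem:rough}, there are at most $CN\eta^{-4}\sum\sigma_n$ irregular indices. Fix a regular $n$.

\medskip\noindent\textbf{The average of $v_n$.}
Put $g(t)=v_n(t+d_n)-v_n(t)$, a function of mean zero. By \eqref{eq:LB}, $\Lambda_B=\ln\frac43+\frac13g+O(V_n^2)$. Lemma~\ref{lem:average} therefore gives $\|\langle g\rangle_\varepsilon\|_\infty\le C2^N\sigma_n+CV_n^2$. Expressing $v_{n-1}$ through four consecutive values of $l_n$, we find
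\begin{align*}
v_{n-1}(t)&=\tfrac12\big(v_n(t)+2v_n(t+d_n)+v_n(t+2d_n)\big)+O(V_n^2)\\
&=2v_n(t+d_n)+\tfrac12\big(g(t+d_n)-g(t)\big)+O(V_n^2).
\end{align*}
Hence
\begin{equation}\label{eq:avgv}
\|\langle v_n\rangle_\varepsilon\|_\infty\le\tfrac12V_{n-1}+C2^N\sigma_n+C\eta V_n .
\end{equation}

\medskip\noindent\textbf{The error of averaging.}
Let $m_0\in(N,\infty]$ be the first $m\ge0$ with $V_{n+m}>1/2$, and let $m<m_0$. By \eqref{eq:split}, each of $l_{n+m}(t)$ and $l_{n+m}(t+d_n)$ equals $l_{n-1}(t)$ times $m+1$ factors, the $i$th of which lies within $V_{n+i}/2$ of $1/2$. So both are at most $(3/4)^ml_{n-1}(t)$, and
\[
|l_n(t+d_{n+m})-l_n(t)|=|l_{n+m}(t+d_n)-l_{n+m}(t)|\le(3/4)^m\,l_{n-1}(t)\sum_{i=0}^mV_{n+i}.
\]
If $m_0<\infty$ and $0\le u'\le d_{n+m_0-1}$, the first bound also gives
\[
|l_n(t+u')-l_n(t)|\le(3/4)^{m_0-1}l_{n-1}(t)\le C(3/4)^{m_0}V_{n+m_0}\,l_{n-1}(t).
\]
Every $u\in[0,\varepsilon d_n]$ is a sum of distinct terms $d_{n+m}$ with $N\le m<m_0$, plus one such $u'$ if $m_0<\infty$. Moreover $l_{n-1}\le13\,l_n(t)$ on $[t,t+d_n]$, because $V_n\le1/2$. Adding the increments gives
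\[
\Big|\frac{l_n(t+u)}{l_n(t)}-1\Big|\le C\sum_{i\ge0}(3/4)^{\max\{i,N\}}V_{n+i}\le C\theta^N\sum_{i\ge0}\theta^iV_{n+i}.
\]
For large $N$, the same bound, with a larger $C$, holds for $|v_n(t+u)-v_n(t)|$, and so for $\|v_n-\langle v_n\rangle_\varepsilon\|_\infty$.

\medskip\noindent\textbf{Summation.}
Together with \eqref{eq:avgv}, this shows that for regular $n$,
\[
V_n\le\tfrac12V_{n-1}+C\eta V_n+C\theta^N\sum_{i\ge0}\theta^iV_{n+i}+C2^N\sigma_n .
\]
Fix $N$ and $\eta$ so that the coefficients of the terms $V_j$ on the right add up to at most $3/4$. For irregular $n$, use $V_n\le1$. Extending $V$ by zero to $n\le0$, we obtain $V\le\mathcal KV+b$. Here $\mathcal K$ is convolution with a nonnegative kernel of mass at most $3/4$, and $b\ge0$ satisfies $\|b\|_{\ell^1}\le C\sum\sigma_n$. Since $V$ is bounded, iteration gives $V\le\sum_{i\ge0}\mathcal K^ib$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
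If $V_n\le1/2$, then $\|\ln(2l_n/l_{n-1})\|_\infty\le2V_n$ by \eqref{eq:split}. There are at most $2\sum V_n$ other indices, and for them we use the first assertion of Lemma~\ref{lem:rough}. By Lemma~\ref{lem:sum}, the continuous functions $\ln(2^nl_n)$ converge uniformly, and
\[
\sup_n\osc\ln(2^nl_n)\le C\sum_n\sigma_n\le C\W(F)/c .
\]
The difference quotients $2^nl_n$ converge to $h'$ as distributions. Hence $h'$ is continuous and positive, and it satisfies the stated bound. Finally, $\ln DF^k\circ h=\ln h'\circ R_\alpha^k-\ln h'$.\qed

\section{Distortion estimates with integrable derivatives}\label{sec:distortion}

In this section $r>2$ and $F\in\F_\alpha\cap B^r_{1,\infty}$. Constants may depend on $F$, and $n$ is large. The blocks $u_j=\mathsf P_j(F-\id)$ satisfy $\|D^mu_j\|_1\le C_m2^{j(m-r)}$. Hence $F''\in L^1$, and Proposition~\ref{prop:denjoy} applies. Also $F'\in C^{\gamma_0}$, where $\gamma_0=\frac12\min\{1,r-2\}$. Put
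\[
G_n=F^{q_n}-p_n,\qquad m_n=|G_n-\id|,\qquad M_n=\max m_n .
\]
Let $J_L(x)$ be the interval with endpoints $G_n^{-L}(x)$ and $G_n^L(x)$. By Proposition~\ref{prop:denjoy}, the intervals $F^i(J_L(x))$ with $0\le i<q_{n+1}$ have length at most $2LM_n$ and multiplicity at most $2L$ on $\T$, and $|J_L(x)|\le C_Lm_n(x)$.

\subsection{Polynomial approximation of the map}
Let $\mathcal E_m(u,J)$ be the uniform distance on $J$ from $u$ to the polynomials of degree at most $m$. Fix an integer $k>r$.

\begin{lemma}\label{lem:poly}
If the intervals $J_i$ have length at most $M$ and multiplicity at most $L$, then
\[
\sum_i\frac{\mathcal E_k(F,J_i)}{|J_i|}\le CLM^{r-2},\qquad\sum_i\mathcal E_1(F',J_i)\le CLM^{\gamma_0}.
\]
\end{lemma}

\begin{proof}
Taylor's formula gives $\mathcal E_{m-1}(u,J)\le|J|^{m-1}\int_J|D^mu|$. With $m=2$ and $m=k+1$, the block $u_j$ contributes at most $CL2^{j(2-r)}\min\{1,(2^jM)^{k-1}\}$ to the first sum. With $m=1$ and $m=2$, it contributes at most $CL2^{j(2-r)}\min\{1,2^jM\}$ to the second. Now sum over $j$.
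\end{proof}

\subsection{Estimates for the return maps}
Set $\gamma=\gamma_0/3$.

\begin{lemma}\label{lem:koebe}
For all $x$ and $0\le j\le q_{n+1}$, the oscillation of $\ln DF^j$ on $J_L(x)$ is at most $C_LM_n^\gamma$. Moreover $\|\ln G_n'\|_\infty\le CM_n^\gamma$.
\end{lemma}

\begin{proof}
With the notation \eqref{eq:Q}, the cross-ratio distortion
\[
\Q_G(x,y)-\Q_G(x',y)-\Q_G(x,y')+\Q_G(x',y')
\]
is additive under composition. For $G=F$ and points in an interval $J$, it is bounded by $C(\mathcal E_1(F',J)+(\osc_JF')^2)$. To see this, linearize the logarithm, and note that the mean of an affine function $P$ over $[x,y]$ is $\frac12(P(x)+P(y))$.

Let $m_*=m_n(x_*)$ be the minimum of $m_n$, and let $K=\lceil M_n^{-\gamma}\rceil$. Take $x<x'\le x+m_*$, and put $a=x-Km_*$ and $b=x'+Km_*$. Then $[a,b]\subset J_{3K}(x)$. Let $G=F^j$ with $0\le j\le2q_{n+1}$. By Lemma~\ref{lem:poly} and the H\"older continuity and bounded variation of $F'$, the cross-ratio distortion of $G$ on $[a,b]$ is at most $CK^2M_n^{\gamma_0}\le CM_n^\gamma$. Since $G$ is increasing,
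\[
\Q_G(x,a)-\Q_G(x',a)\le1/K,\qquad\Q_G(x,b)-\Q_G(x',b)\ge-1/K .
\]
Hence $|\Q_G(x,z)-\Q_G(x',z)|\le CM_n^\gamma$ for all $z\in[a,b]$. Taking $z=x$ and $z=x'$, we see that $\ln DF^j$ oscillates by at most $CM_n^\gamma$ on each interval of length $m_*$. It therefore oscillates by at most $C_LM_n^\gamma$ on $J_{L+1}(x_*)$.

Modulo $1$, every $x$ equals $F^i(y)$ for some $y\in J_1(x_*)$ and $0\le i<q_{n+1}$. The first assertion follows from $\ln DF^j\circ F^i=\ln DF^{j+i}-\ln DF^i$. The second follows from $G_n'(x_*)=1$ and
\[
\ln G_n'(x)=\ln G_n'(y)+\ln DF^i(G_n(y))-\ln DF^i(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:return}
There is an integer $\bar k\ge1$, depending only on $r$, such that for each fixed $L$ and all $x$,
\[
\mathcal E_{\bar k}(G_{n+1},J_L(x))\le C_LM_n^{r-2}\,m_n(x).
\]
\end{lemma}

\begin{proof}
Write $M=M_n$ and $Q=q_{n+1}$, and let $\|\cdot\|$ denote here the supremum norm on $[0,1]$. For $0\le i<Q$, let $f_i:[0,1]\to[0,1]$ be the restriction of $F$ to $F^i(J_L(x))$, rescaled affinely. Put $\Phi_i=f_{i-1}\circ\dots\circ f_0$. Lemma~\ref{lem:koebe} gives $\|\Phi_i-\id\|\le CM^\gamma$, and $\sum\|f_i-\id\|\le C$ because $F'$ has bounded variation. By Lemma~\ref{lem:poly}, there are real polynomials $P_i$ of degree at most $k$ with
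\[
\sum_i\|f_i-\id-P_i\|\le CM^{r-2},\qquad\sum_i\|P_i\|\le C .
\]
Let $\Gamma_i=(\id+P_{i-1})\circ\dots\circ(\id+P_0)$. Since $\sum_i\sup_{[-1,2]}|P_i'|\le C$, the discrete Gronwall inequality gives $\|\Gamma_Q-\Phi_Q\|\le CM^{r-2}$.

The partial sums $S_i=\sum_{l<i}P_l$ satisfy $\|S_i\|\le CM^\gamma$, because
\[
\Phi_i-\id=\sum_{l<i}P_l\circ\Phi_l+O(M^{r-2})=S_i+O(M^\gamma).
\]
Put $R=M^{-\gamma/(4k)}$. On the disc $|z|\le2R$, a polynomial $P$ of degree at most $k$ and its derivative are bounded by $CR^k\|P\|$. Let $|z|\le R$ and $z_i=\Gamma_i(z)$, and suppose that $|z_l|\le2R$ for $l<i$. Then $\sum_{l=1}^{i-1}|z_l-z_{l-1}|\le CR^k$, and summation by parts gives
\[
|z_i-z|=\Big|S_i(z_{i-1})-\sum_{l=1}^{i-1}\big(S_l(z_l)-S_l(z_{l-1})\big)\Big|\le CM^\gamma R^{2k}\le1 .
\]
By induction, $|\Gamma_Q|\le2R$ on $|z|\le R$. Its Taylor polynomial of degree $\bar k$ thus approximates it on $[0,1]$ within $CR^{-\bar k}$. Take $\bar k\ge4k(r-2)/\gamma$ and undo the rescaling, using $|G_{n+1}(J_L(x))|\le C_Lm_n(x)$.
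\end{proof}

\begin{proposition}\label{prop:step}
With $\theta_n=\delta_{n+1}/\delta_n$, we have
\[
|m_{n+1}-\theta_nm_n|\le C\big(\theta_nM_n^\gamma+M_n^{r-2}\big)m_n .
\]
\end{proposition}

\begin{proof}
Fix $x$ and let $J=J_{\bar k}(x)$. Since $G_n$ and $G_{n+1}$ commute, Lemma~\ref{lem:koebe} shows that $m_{n+1}=m_{n+1}(x)(1+O(M_n^\gamma))$ at the points $G_n^i(x)$, $|i|\le\bar k$. These points are at least $|J|/C$ apart. By Lemma~\ref{lem:return} and Lagrange interpolation,
\[
|m_{n+1}(y)-m_{n+1}(x)|\le C\big(M_n^\gamma m_{n+1}(x)+M_n^{r-2}m_n(x)\big)\qquad(y\in J).
\]
Also $m_n(z)=m_n(x)(1+O(M_n^\gamma))$ for $z\in J$, since $|m_n'|\le CM_n^\gamma$.

Let $t=h^{-1}(x)$, $a=q_n\alpha-p_n$ and $b=q_{n+1}\alpha-p_{n+1}$. We use Yoccoz's identity
\[
\int_t^{t+a}\big(h(u+b)-h(u)\big)\,du=\int_t^{t+b}\big(h(u+a)-h(u)\big)\,du .
\]
By the mean value theorem, there are $y,z\in J$ with $m_{n+1}(y)=\theta_nm_n(z)$. Combine this with the two estimates, and absorb the term $M_n^\gamma m_{n+1}(x)$.
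\end{proof}

\subsection{H\"older continuity of the derivative}

\begin{proposition}\label{prop:holder}
If $\alpha$ has exponent $\tau<r-1$, then $h\in\mathcal D^1(\T)$ and $h'$ is H\"older continuous.
\end{proposition}

\begin{proof}
We have $\delta_{n+1}\ge c\delta_n^\tau$. Choose $\tau-1<b'<b<r-2$. Since $M_n$ decays exponentially, Proposition~\ref{prop:step} gives
\[
M_{n+1}\le e^{\varepsilon_n}M_n\max\{\theta_n,M_n^b\},\qquad\varepsilon_n\ge0,\quad\sum\varepsilon_n<\infty .
\]
Put $y_n=\ln(1/\delta_n)$ and $z_n=\ln(1/M_n)-\sum_{i\ge n}\varepsilon_i$. The mean of $m_n\circ h$ is $\delta_n$, so $t_n=z_n/y_n\in(0,1]$ for large $n$. Also $y_{n+1}-y_n\le b'y_n$ for large $n$. Hence
\[
z_{n+1}-z_n\ge\min\{y_{n+1}-y_n,\,bz_n\}\ge(y_{n+1}-y_n)\min\{1,bt_n/b'\}.
\]
Thus $t_n$ is eventually nondecreasing. By the Stolz--Ces\`aro theorem, its limit $t>0$ satisfies $t\ge\min\{1,bt/b'\}$. So $t=1$, that is, $M_n=\delta_n^{1-o(1)}$.

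The functions $H_n=(m_n\circ h)/\delta_n$ are positive difference quotients of $h$. By Proposition~\ref{prop:step}, for some $\eta>0$,
\[
|H_{n+1}/H_n-1|\le C(M_n^\gamma+M_n^{r-2}\delta_n^{1-\tau})\le C\delta_n^\eta .
\]
Hence $h'$ exists and is continuous and positive, with $\|h'-H_n\|_\infty\le C\delta_n^\eta$. It follows that $H_n$ is Lipschitz with constant $C/\delta_n$, so
\[
|h'(t+u)-h'(t)|\le C(\delta_n^\eta+|u|/\delta_n).
\]
Choose $n$ with $\delta_{n+1}<|u|^{1/2}\le\delta_n$. Then $\delta_n\le C|u|^{1/(2\tau)}$, and the claim follows.
\end{proof}

\section{Analytic approximation and optimal regularity}\label{sec:newton}

All holomorphic maps below are real on $\R$ and commute with $z\mapsto z+1$. We assume that $\alpha$ has exponent $\tau$.

\subsection{Newton's method in \texorpdfstring{$L^1$}{L1}}

\begin{lemma}\label{lem:newton}
Given $K\ge1$ and $A$, there are $\varepsilon_*,C>0$ with the following property. Let $G$ be entire, let $\lambda\in\R$, and let $H$ be holomorphic with $K^{-1}\le|H'|\le K$ in $|\im z|<\varrho\le1$. Put
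\[
e=G\circ H+\lambda-H\circ R_\alpha,\qquad\varepsilon=\|e\|_{1,\varrho}.
\]
If $\Omega(\varrho)\varepsilon\le\varepsilon_*\varrho$, then there are $\widetilde H$ and $\tilde\lambda\in\R$ such that $G\circ\widetilde H+\tilde\lambda=\widetilde H\circ R_\alpha$ in $|\im z|<\varrho/2$, and
\[
\|\widetilde H-H\|_{\infty,\varrho/2}+\varrho\|\widetilde H'-H'\|_{\infty,\varrho/2}\le C\Omega(\varrho)\varepsilon,\qquad|\tilde\lambda-\lambda|\le C\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose $\mu\in\R$ so that $(e+\mu)/(H'\circ R_\alpha)$ has mean zero; then $|\mu|\le K^2\varepsilon$. Let $w$ be the image of this function under $\Delta^{-1}$. For $0<\zeta<\varrho/2$, estimate \eqref{eq:analytic} gives
\[
\|\Delta w\|_{1,\varrho}\le C\varepsilon,\qquad\|w\|_{\infty,\varrho-\zeta}\le W=C\Omega(\zeta)\varepsilon .
\]
Suppose that $W\le\zeta$, and set $H_+=H\circ(\id+w)$ and $\lambda_+=\lambda+\mu$. The new error is
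\[
e_+(z)=e(z+w(z))-e(z)-\Delta w(z)\int_0^1\Big(H'\big(z+\alpha+w(z)+u\Delta w(z)\big)-H'(z+\alpha)\Big)\,du .
\]
Since $w+u\Delta w$ is a convex combination of $w$ and $w\circ R_\alpha$, Cauchy's estimates yield
\[
\|e_+\|_{1,\varrho-2\zeta}\le CW\varepsilon/\zeta,\qquad
\|H_+-H\|_{\infty,\varrho-2\zeta}+\zeta\|H_+'-H'\|_{\infty,\varrho-2\zeta}\le CW .
\]
Iterate this step with $\zeta_i=2^{-i-3}\varrho$, and with $2K$ in place of $K$. If $\varepsilon_i$ is the $i$th error, then $x_i=\Omega(\zeta_i)\varepsilon_i/\zeta_i$ satisfies $x_{i+1}\le C2^{A+1}x_i^2$, and $x_0\le C\Omega(\varrho)\varepsilon/\varrho$. For small $\varepsilon_*$ we get $x_i\le2^{-i}x_0$ and $\varepsilon_i\le2^{-i}\varepsilon$. So the hypotheses of the step persist, and summing the corrections gives the lemma.
\end{proof}

\subsection{An approximate conjugacy}
Write $F_j=\id+\mathsf S_j(F-\id)$ and $H_j=\id+\mathsf S_j(h-\id)$.

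\begin{lemma}\label{lem:entry}
Let $r>2$ and $F\in\F_\alpha\cap B^r_{1,\infty}$. Suppose that $h\in\mathcal D^1(\T)$ and $h'\in C^\eta$, with $0<\eta\le\gamma_0$. There are $K,C$ such that, for large $j$ and $\varrho=2^{-j}$, we have $K^{-1}\le|H_j'|\le K$ in $|\im z|<\varrho$, and
\[
\|F_j\circ H_j-H_j\circ R_\alpha\|_{1,\varrho}\le C\varrho^{2+\eta}.
\]
\end{lemma}

\begin{proof}
We have $H_j(z)=\int_\R k_j(z-t)h(t)\,dt$, where $k_j$ is the inverse Fourier transform of $\chi(2^{-j}\cdot)$. This kernel is entire and reproduces polynomials. For real $x$ and $|z-x|<\varrho$, it satisfies $|k_j(z-t)|\le C_m\varrho^{-1}(1+|t-x|/\varrho)^{-m}$ for all $m$. With $y=h(x)$, it follows that
\[
H_j'(z)=h'(x)+O(\varrho^\eta),\qquad H_j(z)=y+h'(x)(z-x)+O(\varrho^{1+\eta}).
\]
This proves the first assertion.

Next, $H_j\circ R_\alpha=k_j*(F\circ h)$, and $\|k_j*((F-F_j)\circ h)\|_{1,\varrho}\le C\|F-F_j\|_1\le C\varrho^r$. It remains to estimate
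\[
F_j(H_j(z))-\int k_j(z-t)F_j(h(t))\,dt .
\]
Expand $F_j$ to second order at $y$. The affine part cancels. Both $(H_j(z)-y)^2$ and $\int k_j(z-t)(h(t)-y)^2dt$ equal $h'(x)^2(z-x)^2+O(\varrho^{2+\eta})$. So the quadratic part contributes at most $C\varrho^{2+\eta}\|F_j''\|_1\le C\varrho^{2+\eta}$ to the norm.

The Taylor remainder at $H_j(z)$ is at most $C\varrho^3\sup_{|v|<C\varrho}|F_j'''(y+v)|$. The remainder at $h(t)$ is at most $C|t-x|^2\int_{|v|\le C|t-x|}|F_j'''(y+v)|\,dv$. Integrate in $x$, using \eqref{eq:bernstein} for the first and the kernel bound for the second. Both contribute at most $C\varrho^3\|F_j'''\|_1$, and $\|F_j'''\|_1\le C\varrho^{\eta-1}$.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{thm:regularity}}
Assume (ii), and put $\tau=r-s$ and $\mu_n=q_{n+1}q_n^{-\tau}$. Since $\mu$ is bounded, $\tau\ge1$ and $\alpha$ has exponent $\tau<r-1$. It suffices to treat $p=1$ and $\tilde p=\infty$. So let $F\in\F_\alpha\cap B^r_{1,q}$, and put
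\[
a_j=2^{jr}\|F_{j+1}-F_j\|_1,\qquad(a_j)\in\ell^q .
\]
By Proposition~\ref{prop:holder}, Lemma~\ref{lem:entry} applies with some $\eta$. Fix an integer $A\ge3\tau/\eta$ in the definition of $\Omega$.

\medskip\noindent\textbf{The small divisors.}
We have $2^{-i\tau}\Psi(2^{i+1})\le C\sum_{q_n\le2^{i+1}}\mu_n(q_n/2^i)^\tau$. Since $q_{n+2}\ge2q_n$, this sequence is in $\ell^\kappa$. The sequence $\omega_j=2^{-j\tau}\Omega(2^{-j})$ is its convolution with a summable kernel. Hence $\omega\in\ell^\kappa$, and H\"older's inequality gives
\begin{equation}\label{eq:product}
(\omega_ja_j)_j\in\ell^{\tilde q}.
\end{equation}

\medskip\noindent\textbf{The first step.}
Take $n$ large, and choose $\varrho=2^{-j_0}$ with $2^{j_0}\le q_n^{1-\eta/3}<2^{j_0+1}$. Since $\Psi(N)\le2q_n$ for $N<q_n$, and $\Psi(N)\le CN^\tau$ for all $N$,
\[
\Omega(\varrho)\le Cq_n\ln q_n+Cq_n^\tau(q_n\varrho)^{-A}\le Cq_n\ln q_n .
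\]
As $(1-\eta/3)(1+\eta)>1$, it follows that $\Omega(\varrho)\varrho^{1+\eta}\to0$ when $n\to\infty$. Lemmas~\ref{lem:entry} and~\ref{lem:newton} thus give, for $j=j_0$, a solution of
\begin{equation}\label{eq:exact}
F_j\circ h_j+\lambda_j=h_j\circ R_\alpha\qquad\text{in }|\im z|<\varrho_j=2^{-j-1}.
\end{equation}
Moreover $\|h_{j_0}'-H_{j_0}'\|_{\infty,\varrho_{j_0}}\to0$ as $n\to\infty$.

\medskip\noindent\textbf{The induction.}
Suppose that \eqref{eq:exact} holds for some $j\ge j_0$, with $(2K)^{-1}\le|h_j'|\le2K$. The error of $(h_j,\lambda_j)$ for $F_{j+1}$ is $e=(F_{j+1}-F_j)\circ h_j$. By a change of variables and \eqref{eq:bernstein},
\[
\|e\|_{1,\varrho_j}\le2K\|F_{j+1}-F_j\|_{1,2K\varrho_j}\le Ca_j2^{-jr}.
\]
Hence $\Omega(\varrho_j)\|e\|_{1,\varrho_j}/\varrho_j\le C2^{-j(s-1)}$, with $C$ independent of $j_0$. For large $j_0$, Lemma~\ref{lem:newton} gives \eqref{eq:exact} for $j+1$, with
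\[
\|h_{j+1}-h_j\|_{\infty,\varrho_{j+1}}\le C\omega_ja_j2^{-js},\qquad\|h_{j+1}'-h_j'\|_{\infty,\varrho_{j+1}}\le C2^{-j(s-1)} .
\]
Since $s>1$, the bounds on $|h_j'|$ persist for all $j$ if $j_0$ is large.

Thus $h_j\to h_\infty\in\mathcal D^1(\T)$ and $\lambda_j\to\lambda$, with $F\circ h_\infty+\lambda=h_\infty\circ R_\alpha$. If $\lambda\ne0$, then $h_\infty^{-1}Fh_\infty-R_\alpha$ has a strict sign, which is impossible because $F$ has rotation number $\alpha$. So $h_\infty$ is $h$ composed with a translation. Finally, $h_\infty\in B^s_{\infty,\tilde q}$ by \eqref{eq:product} and Proposition~\ref{prop:pieces}.\qed

\section{Counterexamples and completion of the proofs}\label{sec:examples}

\subsection{Successive conjugations}
Choose $k_1,k_2,\dots$ among the $q_n$ with $k_{i+1}\ge4k_i$. Let $0\le\beta_i\le\beta_*$, where $\beta_*$ is a small absolute constant. In this section we use the notation
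\[
g_i(z)=z+\frac{\beta_i}{2\pi k_i}\sin2\pi k_iz,\qquad h_i=g_1\circ\dots\circ g_i,\qquad F_i=h_iR_\alpha h_i^{-1},
\]
with $h_0=\id$. On $|\im z|<2/k_i$ we have $|g_i'-1|\le C\beta_i$. So on $|\im z|<1/k_i$ the maps $g_i^{\pm1}$ are holomorphic and multiply $|\im z|$ by at most $e^{C\beta_i}\le2$.

Put $D_i=\exp(C\sum_{l\le i}\beta_l)$. Then $|\ln h_i'|\le\ln D_i$ on $|\im z|<1/k_i$, and $h_i^{-1}$ maps $|\im z|<1/(D_ik_i)$ into this strip. From
\[
(F_i-F_{i-1})(h_i(z))=h_{i-1}(g_i(z+\alpha))-h_{i-1}(g_i(z)+\alpha)
\]
we obtain
\begin{equation}\label{eq:increment}
\|F_i-F_{i-1}\|_{\infty,1/(D_ik_i)}\le CD_i\beta_i\|k_i\alpha\|/k_i .
\end{equation}
We have $D_i\le e^{C\beta_*i}$ and $\|k_i\alpha\|\le1/k_i\le4^{1-i}$. For small $\beta_*$, it follows that $\sum\|F_i'-F_{i-1}'\|_\infty<1$, so $F_i$ converges in $C^1$ to some $F\in\F_\alpha$.

Also $\|h_i-h_{i-1}\|_\infty\le D_i/k_i$. So $h_i$ converges uniformly to a map $h$ with $F\circ h=h\circ R_\alpha$ and $h(0)=0$. If $F$ has a conjugacy $\tilde h$, then $\tilde h^{-1}\circ h$ commutes with $R_\alpha$, and hence $\tilde h=h$. By \eqref{eq:increment} and Proposition~\ref{prop:pieces}, for any integer $m\ge2r$,
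\begin{equation}\label{eq:criterion}
\big(D_i^{m+1}\beta_i\|k_i\alpha\|k_i^{r-1}\big)_i\in\ell^q\quad\Longrightarrow\quad F\in B^r_{\infty,q}.
\end{equation}

\subsection{Proof of necessity in Theorem~\ref{thm:regularity}}
Suppose that (ii) fails. Restricting $n$ to a residue class modulo $4$, we choose $(k_i)$ so that $\mu_i=k_i^{s-r}/\|k_i\alpha\|$ is not in $\ell^\kappa$. There is then a sequence $b$ with
\[
0\le b_i\le Ci,\qquad(b_i/\mu_i)\in\ell^q,\qquad b\notin\ell^{\tilde q}.
\]
Indeed, if $\mu$ is unbounded, pass to a subsequence with $\mu_i\ge i^3$ and take $b_i=i$. If $\mu$ is bounded, then $\kappa<\infty$, and the converse of H\"older's inequality gives a bounded $b$.

Take $\beta_i=\varepsilon b_ik_i^{1-s}$ with $\varepsilon$ small. Then $\sum\beta_i=O(\varepsilon)$, so $F\in B^r_{\infty,q}$ by \eqref{eq:criterion}. On $|\im z|<1/k_l$,
\[
h_l-h_{l-1}=\varepsilon b_lk_l^{-s}\Big(\frac{\sin2\pi k_lz}{2\pi}+O(\varepsilon)\Big).
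\]
The $k_i$th Fourier coefficient of the term $O(\varepsilon)$ is $O(\varepsilon e^{-2\pi k_i/k_l})$. Writing $u=h-\id$, we get
\[
b_i\le\frac{4\pi}\varepsilon\,k_i^s|\widehat u(k_i)|+C\varepsilon\sum_l4^{-|i-l|}b_l .
\]
If $h\in B^s_{1,\tilde q}$, the first term on the right is in $\ell^{\tilde q}$. For small $\varepsilon$, the convolution in the second term is a contraction both on $\ell^{\tilde q}$ and on sequences of at most linear growth. Iterating the inequality gives $b\in\ell^{\tilde q}$, a contradiction. Thus $h\notin B^s_{1,\tilde q}$, and (i) fails for all $p$ and $\tilde p$.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Sufficiency follows from $B^2_{p,1}\subset B^2_{1,1}$, Proposition~\ref{prop:W} and Theorem~\ref{thm:linear}.

For necessity, take $\beta_i=\varepsilon/((i+1)\ln(i+1))$. For small $\varepsilon$, we have $D_i^5\beta_i\le C/i$. Since $k_i\|k_i\alpha\|\le1$, criterion \eqref{eq:criterion} with $r=2$ and $m=4$ gives $F\in B^2_{\infty,q}$ for all $q>1$. If $\alpha$ is not of constant type, choose $k_i$ with $k_i\|k_i\alpha\|\le2^{-i}$; then $F\in B^2_{\infty,1}$.

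Let $t_i=1/(8k_i)$. The maps $g_l$ with $l>i$ move points by at most $t_i/2$ in total, so $h(t_i)\ge h_i(t_i/2)$. For $0\le t\le1/(4k_l)$, we have $(1+\beta_l/2)t\le g_l(t)\le2t$. Hence
\[
\frac{h(t_i)}{t_i}\ge\frac12\prod_{l\le i}(1+\beta_l/2)\longrightarrow\infty ,
\]
and $h$ is not Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
Consider the $m$th difference of $F$ with step $t$. It is $O(t^r)$ everywhere, and it is $O(t^m\dist(\cdot,\Sigma)^{r-m})$ where $\dist(\cdot,\Sigma)>2mt$. Summing over dyadic distances from $\Sigma$, we find that its $L^1$ norm is $O(t^{r+1-\vartheta})$. By the characterization of Besov spaces through differences \cite[\S2.5.12]{Tri83}, $F\in B^{r+1-\vartheta}_{1,\infty}$. Now apply Theorem~\ref{thm:regularity}.
\end{proof}

\appendix
\section{Two facts about function spaces}

\begin{proposition}\label{prop:W}
Let $F\in\mathcal D^1(\T)$ and $N=\|F'-1\|_{B^1_{1,1}}/\min F'$. Then $\W(F)\le C(N+N^2)$.
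\end{proposition}

\begin{proof}
Write $a=F'(x)$, $b=F'(x+d)$ and $Q=(F(x+d)-F(x))/d\ge\min F'$. Then
\[
d^2\mathcal L_F(x,x+d)=\frac{a+b-2Q}Q+\frac{(a-Q)(b-Q)}{Q^2}.
\]
With $w_j=\mathsf P_j(F'-1)$ and norms taken in $x$, we have
\begin{align*}
\|a+b-2Q\|_1&\le C\sum_j\min\{1,2^jd\}^2\|w_j\|_1,\\
\|a-Q\|_2+\|b-Q\|_2&\le C\sum_j\min\{1,2^jd\}\,2^{j/2}\|w_j\|_1 .
\end{align*}
Divide by $d^2$ and integrate in $d$. The integral of $d^{-2}\min\{1,2^jd\}^2$ over $(0,\infty)$ is $2^{j+1}$. This bounds the first term, and Minkowski's inequality bounds the second.
\end{proof}

\begin{proposition}\label{prop:pieces}
Let $s>0$, let $m\ge2s$ be an integer, and let $k_{i+1}\ge2k_i\ge2$ and $D_i\ge1$. If $\|u_i\|_{\infty,1/(D_ik_i)}\le b_ik_i^{-s}$, then $\|\sum u_i\|_{B^s_{\infty,q}}\le C\|(D_i^mb_i)\|_{\ell^q}$.
\end{proposition}

\begin{proof}
By Cauchy's estimate, $\|\mathsf P_ju_i\|_\infty\le CD_i^m\min\{1,(k_i2^{-j})^m\}b_ik_i^{-s}$. Hence
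\[
2^{js}\Big\|\mathsf P_j\sum_iu_i\Big\|_\infty\le C\sum_i2^{-s|j-\log_2k_i|}D_i^mb_i ,
\]
and Schur's test applies.
\end{proof}

\section{Denjoy's estimates}

The convergents satisfy $1/(2q_{n+1})<\delta_n<1/q_{n+1}$, $q_{n+2}\ge2q_n$ and $\delta_{n+2}\le\delta_n/2$. Moreover $\|k\alpha\|\ge\delta_n$ for $0<k<q_{n+1}$. The Denjoy--Koksma inequality states that
\[
\Big|\sum_{i<q_n}u(x+i\alpha)-q_n\int u\Big|\le\Var u .
\]
For these facts and the next proposition, see \cite[Chapters V--VI]{Her79} and \cite[\S3]{KT09}.

\begin{proposition}\label{prop:denjoy}
Let $F\in\F_\alpha$ with $\Var\ln F'<\infty$, and let $G_n=F^{q_n}-p_n$.
\begin{enumerate}
\item $F$ has a conjugacy $h\in\mathcal D^0(\T)$.
\item $\|\ln G_n'\|_\infty\le\Var\ln F'$, and $\|G_n-\id\|_\infty\le C\lambda^n$ for some $\lambda<1$.
\item The images under $F^i$, $0\le i<q_{n+1}$, of the interval between $x$ and $G_n(x)$ have disjoint interiors in $\T$. The corresponding images of the interval between $G_n^{-1}(x)$ and $G_n(x)$ cover $\T$.
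\end{enumerate}
\end{proposition}

\begin{thebibliography}{99}
\bibitem{ADK17} H. Akhadkulov, A. Dzhalilov and K. Khanin, \emph{Notes on a theorem of Katznelson and Ornstein}, Discrete Contin. Dyn. Syst. 37 (2017), 4587--4609.
\bibitem{AK70} D. Anosov and A. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trudy Moskov. Mat. Obshch. 23 (1970), 3--36.
\bibitem{Arn61} V. I. Arnold, \emph{Small denominators I}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21--86.
\bibitem{Bon88} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988), 139--162.
\bibitem{Den32} A. Denjoy, \emph{Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. 11 (1932), 333--375.
\bibitem{EFK18} H. Eliasson, B. Fayad and R. Krikorian, \emph{Jean-Christophe Yoccoz and the theory of circle diffeomorphisms}, arXiv:1810.07107.
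\bibitem{EN26} H. Eynard-Bontemps and A. Navas, \emph{How (not) to prove (un)distortion for diffeomorphisms of one-manifolds}, arXiv:2607.04001.
\bibitem{Her79} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.
\bibitem{Her86} M. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, vol. 2, Ast\'erisque 144 (1986).
\bibitem{KO89D} Y. Katznelson and D. Ornstein, \emph{The differentiability of the conjugation of certain diffeomorphisms of the circle}, Ergodic Theory Dynam. Systems 9 (1989), 643--680.
\bibitem{KO89} Y. Katznelson and D. Ornstein, \emph{The absolute continuity of the conjugation of certain diffeomorphisms of the circle}, Ergodic Theory Dynam. Systems 9 (1989), 681--690.
\bibitem{KT09} K. Khanin and A. Teplinsky, \emph{Herman's theory revisited}, Invent. Math. 178 (2009), 333--344.
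\bibitem{LW26} J. Li and L. Wang, \emph{On $C^2$ circle diffeomorphisms with rotation numbers of constant type}, arXiv:2610.30750.
\bibitem{MS93} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.
\bibitem{Mos66} J. Moser, \emph{A rapidly convergent iteration method and non-linear differential equations II}, Ann. Scuola Norm. Sup. Pisa 20 (1966), 499--535.
\bibitem{Nav11} A. Navas, \emph{Groups of Circle Diffeomorphisms}, University of Chicago Press, 2011.
\bibitem{Pau26} J. Paulusch, \emph{Linearization of vector fields on the $n$-torus of class $C^n$ with Dini continuous highest derivatives}, arXiv:2611.36224.
\bibitem{Rus75} H. R\"ussmann, \emph{On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus}, Lecture Notes in Phys. 38 (1975), 598--624.
\bibitem{SK89} Ya. Sinai and K. Khanin, \emph{Smoothness of conjugacies of diffeomorphisms of the circle with rotations}, Russian Math. Surveys 44 (1989), 69--99.
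\bibitem{Swi88} G. \'Swi\k{a}tek, \emph{Rational rotation numbers for maps of the circle}, Comm. Math. Phys. 119 (1988), 109--128.
\bibitem{Tep07} A. Teplinsky, \emph{Herman's theory revisited (extension)}, arXiv:0707.0078.
\bibitem{TXL} Z. Tong, S. Xiao and Y. Li, \emph{Relation between irrationality and regularity for $C^1$ conjugacy of $C^2$ circle diffeomorphisms to rigid rotations}, arXiv:2211.01590.
\bibitem{Tri83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{Yoc84} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.
\end{thebibliography}

\end{document}
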